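\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Toroidal attractors without approximation]{Toroidal attractors have finite genus: a proof without the approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Barge and S\'anchez-Gabites proved that a toroidal attractor of a homeomorphism of $\R^3$ has finite genus, and deduced that uncountably many knots and solenoids are not attractors. Their proof rests on Moise's theorem that homeomorphisms of $3$--manifolds can be approximated by piecewise linear ones. We replace that theorem by two short arguments with surfaces of least genus, which need only the loop theorem and Alexander's theorem on polyhedral spheres. The uncountable families need even less: we obtain them from one Mayer--Vietoris computation, with no hyperbolic geometry and no decomposition theorems.
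\end{abstract}

\maketitle

\section*{Introduction}

An attractor of a homeomorphism has arbitrarily small neighbourhoods that all look alike, because they are iterates of a single one. This limits the ways in which it can lie in phase space, and it is the source of many of the known answers to the question of which compacta are attractors. For that question see, among others, Garay \cite{garay} on global attractors, G\"unther \cite{gunther} on solenoids, and S\'anchez-Gabites \cite{arcs} on wild arcs, balls and spheres.

Barge and S\'anchez-Gabites \cite{BS1} studied it for \emph{toroidal} sets, the noncellular compacta in $\R^3$ that have arbitrarily small solid torus neighbourhoods. They extended the genus of a knot to these sets, and their main theorem says that \emph{a toroidal set which is an attractor of a homeomorphism of $\R^3$ has finite genus}. It follows that knotted solenoids and infinite sums of nontrivial knots are never attractors. They also showed that the circle and every solenoid have uncountably many inequivalent embeddings that are not attractors.

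The whole difficulty of the main theorem is that the genus is defined with polyhedral tori and polyhedral surfaces, while the iterates of a polyhedron under a homeomorphism need not be polyhedra. In \cite{BS1} this is settled by quoting Moise's approximation theorem \cite[Theorem 1, p.~253]{moise}. The later account in \cite[Section 2]{BS3}, the shortest we know, also rests on that theorem. Here we show that nothing has to be approximated. Just inside an iterated torus we pick a polyhedral surface of least genus, and it turns out to bound a solid torus. Outside the latter we pick a suitable Seifert surface of least genus, and it turns out to have the genus we started with. Both steps use classical techniques, whose sources we indicate as we go. What we add is the observation that they suffice, together with an elementary treatment of the uncountable families.

Sections \ref{sec:tori} and \ref{sec:genus} carry out the two steps and involve no dynamics. Section \ref{sec:app1} deduces the main theorem (Theorem \ref{teo:main}) and its consequence for knots and solenoids. Section \ref{sec:app2} constructs the uncountable families (Theorem \ref{teo:many}) and uses none of the results before it. Section \ref{sec:comparison} compares these proofs with the earlier ones.

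We assume standard algebraic topology and the rudiments of piecewise linear (PL) topology and of knot theory \cite{BZ}. The definitions and the basic examples are those of \cite{BS1}, but no result of that paper is used. Homeomorphisms of $\R^3$ are extended to $\Sp^3 = \R^3 \cup \{\infty\}$ by fixing $\infty$.

\section{Toroidal sets and polyhedral tori} \label{sec:tori}

A \emph{solid torus} is the image $N$ of a topological embedding $\varphi : \Sp^1 \times \D^2 \to \R^3$. For $0<s<1$ we call $N' = \varphi(\Sp^1 \times s\D^2)$ a \emph{shrinking} of $N$. By invariance of domain, $\inte N - N'$ is an open subset of $\R^3$ homeomorphic to $\Sp^1 \times \Sp^1 \times \R$, and each compact subset of $\inte N$ lies in some shrinking.

\begin{definition} A compact set $K \subseteq \R^3$ is \emph{toroidal} if it has a neighbourhood basis of solid tori but no neighbourhood basis of $3$--cells.
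\end{definition}

If $T' \subseteq \inte T$ are solid tori, the map $H_1(T') \to H_1(T)$ is multiplication by $\pm w$ for some $w \geq 0$, the \emph{winding number} of $T'$ in $T$. A sequence $\{T_i\}$ is \emph{nested} if $T_i \subseteq \inte T_{i-1}$ for all $i$. We then write $w_i$ for the winding number of $T_i$ in $T_{i-1}$. The \v{C}ech group $\check{H}^1(\bigcap T_i;\Z)$ is the direct limit of copies of $\Z$ under multiplication by the $w_i$. If no $w_i$ vanishes this group is nonzero, and so $\bigcap T_i$ is toroidal.

\begin{example} \label{ex:sum} Tie polygonal knots $k_1,k_2,\ldots$ in an unknotted circle, inside successive cells that converge to a point. The result is the \emph{infinite sum} of the $k_i$, a simple closed curve that is locally polyhedral away from that point. It is the intersection of nested polyhedral solid tori $T_0,T_1,\ldots$, where $T_i$ follows $k_1,\ldots,k_i$ and swallows the remaining cells. Here $T_0$ is unknotted, the core of $T_i$ is $k_1 \# \cdots \# k_i$, and $w_i=1$.
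\end{example}

\begin{example} \label{ex:sol} A \emph{solenoid} is an inverse limit of circles under maps $z \mapsto z^{n_i}$ with $n_i \geq 2$. To embed it, start with a polyhedral solid torus $T_0$ and let $T_i$ be a thin polyhedral tube around any connected closed braid with $n_i$ strands in $T_{i-1}$. The meridional disks of $T_i$ are taken inside those of $T_{i-1}$, with diameters tending to zero. The projections $T_i \to \Sp^1$ then identify $\bigcap T_i$ with the inverse limit (see \cite[Section 2.1]{JWZZ}), and $w_i = n_i$.
\end{example}

We shall use the following two facts about $3$--manifolds.

\begin{itemize}
\item[(A)] \emph{Alexander's theorem} \cite[Section 17]{moise}. A polyhedral $2$--sphere in $\R^3$ bounds a polyhedral $3$--cell.
\item[(L)] \emph{The loop theorem} (\cite[Chapters 4 and 6]{hempel}, \cite[Corollary 3.3]{hatcher}). Let $F$ be a compact, connected, two-sided polyhedral surface properly embedded in a PL $3$--manifold $M$. If $\pi_1(F) \to \pi_1(M)$ is not injective, there is a polyhedral disk $D \subseteq \inte M$ such that $D \cap F = \partial D$ and $\partial D$ is not nullhomotopic in $F$.
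\end{itemize}

To \emph{compress} $F$ along $D$ is to replace an annulus around $\partial D$ by two parallel copies of $D$. All our surfaces are orientable. If $F$ is closed, every component of the result has smaller genus than $F$, and their classes in $H_2(M;\Z_2)$ add up to $[F]$. If $\partial F$ is a single curve, the component that contains it has smaller genus than $F$.

Thus minimality of the genus will give us injectivity on $\pi_1$. Surjectivity will come from a standard remark.

\begin{remark} \label{rem:degree} A map $(F,\partial F) \to (S,\partial S)$ of degree $\pm 1$ between compact, connected, oriented surfaces is surjective on $\pi_1$.
\end{remark}
\begin{proof} The map lifts to the covering $\tilde{S}$ that corresponds to the image of $\pi_1(F)$, so $H_2(\tilde{S},\partial \tilde{S}) \to H_2(S,\partial S)$ is onto. This homomorphism is zero if there are infinitely many sheets, and is multiplication by the number of sheets otherwise. Hence there is one sheet.
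\end{proof}

The next lemma is essentially Moise's interpolation theorem for toroidal shells \cite[Section 30]{moise}. We prove it in full.

\begin{lemma} \label{lem:torus} Let $N'$ be a shrinking of a solid torus $N$, and let $W = \inte N - N'$. There is a polyhedral solid torus $T$ such that $N' \subseteq \inte T$, $T \subseteq \inte N$, and $\partial T$ is a deformation retract of $W$.
\end{lemma}
\begin{proof} Fix $a \in N'$. Consider the closed, connected polyhedral surfaces in $W$ that enclose $a$; equivalently, those that are nonzero in $H_2(\R^3 - a;\Z_2)$. Such surfaces exist: take a compact polyhedral $3$--manifold neighbourhood of $N'$ in $\inte N$, and one of its boundary components will do. Let $F$ be one of least genus. Compressing $F$ in $W$ would produce one of smaller genus, so $\pi_1(F) \to \pi_1(W)$ is injective by (L).

The class $[F]$ generates $H_2(\R^3 - a;\Z)$, so it also generates the intermediate group $H_2(W;\Z) \cong \Z$. Thus $F \subseteq W \simeq \Sp^1 \times \Sp^1$ has degree $\pm 1$, and $\pi_1(F) \to \pi_1(W)$ is an isomorphism by Remark \ref{rem:degree}. It follows that $F$ is a $2$--torus. Since $F$ and $W$ are aspherical, the inclusion is a homotopy equivalence, and so the subpolyhedron $F$ is a deformation retract of $W$.

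Let $T$ be the compact region bounded by $F$. The sets $N'$ and $\R^3 - \inte N$ miss $F$ and are connected (the second is the closure of $\R^3 - N$, which is connected by Alexander duality). The first contains $a$ and the second is unbounded. Hence $N' \subseteq \inte T$ and $T \subseteq \inte N$.

Finally, $\pi_1(F) \cong \Z^2$ does not inject into $\pi_1(\inte N) \cong \Z$, so (L) gives a disk $D \subseteq \inte N$. This disk cannot lie in $W$, and $\inte N - \inte T \subseteq W$; therefore $D \subseteq T$. Cutting $T$ along $D$ leaves a compact region bounded by a sphere, which is a cell by (A). So the orientable manifold $T$ is a cell with one handle, that is, a solid torus.
\end{proof}

In particular, every toroidal set has a neighbourhood basis of polyhedral solid tori.

\section{The genus and ambient homeomorphisms} \label{sec:genus}

Let $T$ be a polyhedral solid torus and $E(T) = \Sp^3 - \inte T$ its exterior. A \emph{Seifert surface} for $T$ is a compact, connected, orientable polyhedral surface, properly embedded in $E(T)$, whose boundary is one essential curve in $\partial T$. Being nullhomologous in $E(T)$, this curve is a preferred longitude of $T$. The least genus $g(T)$ of a Seifert surface is the usual genus of the core of $T$.

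\begin{definition} The \emph{genus} $g(K)$ of a toroidal set $K$ is the least $g \in \{0,1,\ldots,\infty\}$ for which the polyhedral solid tori with $g(T) \leq g$ include a neighbourhood basis of $K$. The set $K$ is \emph{knotted} if $g(K)>0$.
\end{definition}

\begin{proposition} \label{prop:transport} Let $T_0$ be a polyhedral solid torus, $K \subseteq \inte T_0$ a compact set and $h$ a homeomorphism of $\R^3$. There is a polyhedral solid torus $T \subseteq h(T_0)$ with $h(K) \subseteq \inte T$ and $g(T) \leq g(T_0)$.
\end{proposition}

Lemma \ref{lem:torus} will supply $T$, and the next lemma will bound its genus. Pulling back a surface and compressing it is a device of Stallings and Waldhausen (see \cite[Chapter 6]{hempel}). Much stronger inequalities follow from Gabai's work on foliations \cite{gabai}, which we do not need.

\begin{lemma} \label{lem:genus} Let $T$ and $T_0$ be polyhedral solid tori. Suppose that a continuous map $r : E(T) \to E(T_0)$ is injective on $\pi_1$ and restricts to a homotopy equivalence $\partial T \to \partial T_0$. Then $g(T) \leq g(T_0)$.
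\end{lemma}
\begin{proof} A homotopy equivalence of $2$--tori is homotopic to a PL homeomorphism. After a homotopy of pairs we may therefore assume that $r$ is PL and maps $\partial T$ homeomorphically onto $\partial T_0$. Let $S$ be a Seifert surface for $T_0$ of least genus. After replacing $S$ by a generic parallel copy, $r^{-1}(S)$ is a compact, two-sided, properly embedded surface. Its boundary is the single essential curve $\lambda = (r|_{\partial T})^{-1}(\partial S)$. We base fundamental groups at a point $x \in \lambda$ and at $r(x)$. By (L) and minimality, $\pi_1(S)$ is a subgroup of $\pi_1(E(T_0))$.

Call a Seifert surface $F$ for $T$ \emph{admissible} if $\partial F = \lambda$ and $(r|_F)_*$ sends $\pi_1(F)$ into this subgroup. The component of $r^{-1}(S)$ that contains $\lambda$ is admissible. If we compress an admissible surface and keep the component that contains $\lambda$, the result is admissible, because its loops can be pushed off the new disks into the old surface. So, by (L), an admissible surface $F$ of least genus is $\pi_1$--injective in $E(T)$. Then $r$ induces a monomorphism $\theta : \pi_1(F) \to \pi_1(S)$ with $\theta[\lambda] = [\partial S]$.

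The surface $F$ is built from $\lambda$ by attaching loops at $x$ and one $2$--cell. Hence $r|_\lambda$ extends to a map $F \to S$ that induces $\theta$. This map is a homeomorphism between the boundaries, so it has degree $\pm 1$. By Remark \ref{rem:degree}, $\theta$ is an isomorphism. The two groups are free of rank twice the genus, so $F$ has the same genus as $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}] Choose a shrinking $T_0'$ of $T_0$ that contains $K$. Apply Lemma \ref{lem:torus} to $N = h(T_0)$ and $N' = h(T_0')$ to get $T$. Only the bound on the genus remains to be checked. Let $\rho : \Sp^3 - T_0' \to E(T_0)$ be the retraction that pushes $T_0 - T_0'$ radially onto $\partial T_0$, and let $r$ be the composition
\[ E(T) \hookrightarrow \Sp^3 - N' \xrightarrow{\ \rho \circ h^{-1}\ } E(T_0). \]
The second arrow is a homotopy equivalence. The first is injective on $\pi_1$ because it has a left inverse: use a retraction $W \to \partial T$ on $T - N'$ and the identity on $E(T)$. On the boundary, $r$ is the composition of the homotopy equivalences $\partial T \hookrightarrow W \to \partial T_0$. Lemma \ref{lem:genus} gives $g(T) \leq g(T_0)$.
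\end{proof}

\section{Applications (1): the genus of an attractor} \label{sec:app1}

A compact set $K$ is an \emph{attractor} of a homeomorphism $f$ of $\R^3$ if $f(K) = K$ and $K$ has a neighbourhood $U$ with the following property: for every compact $C \subseteq U$ and every neighbourhood $V$ of $K$, one has $f^n(C) \subseteq V$ for all large $n$.

\begin{theorem}[Barge and S\'anchez-Gabites] \label{teo:main} If a toroidal set $K$ is an attractor of a homeomorphism $f$ of $\R^3$, then $g(K) < \infty$.
\end{theorem}
\begin{proof} By Lemma \ref{lem:torus}, $K$ has a neighbourhood $T_0 \subseteq U$ that is a polyhedral solid torus. Given a neighbourhood $V$ of $K$, choose $n$ with $f^n(T_0) \subseteq V$. Proposition \ref{prop:transport} with $h = f^n$ gives a polyhedral solid torus $T \subseteq V$ with $K = f^n(K) \subseteq \inte T$ and $g(T) \leq g(T_0)$. Hence $g(K) \leq g(T_0)$.
\end{proof}

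The passage to examples is a condensed form of the one in \cite{BS1}. It uses two textbook results of Schubert \cite{schubert}, both found in \cite{BZ}. The genus is additive under connected sum, and polyhedral solid tori $T' \subseteq \inte T$ with winding number $w$ satisfy
\begin{equation} \label{eq:schubert} g(T') \geq w \cdot g(T). \end{equation}

\begin{corollary} \label{cor:examples} The following sets have infinite genus, so they are not attractors of homeomorphisms of $\R^3$:
\begin{itemize}
\item[(i)] every infinite sum of nontrivial knots;
\item[(ii)] every knotted toroidal set $K$ with $\check{H}^1(K;\Z) \neq 0,\Z$, and in particular every knotted solenoid.
\end{itemize}
\end{corollary}
\begin{proof} In both cases the set is an intersection $K = \bigcap T_i$ of nested polyhedral solid tori with all $w_i \geq 1$ and $g(T_i) \to \infty$. For (i), the tori of Example \ref{ex:sum} have $g(T_i) \geq i$. For (ii), take any nested polyhedral basis. By the hypotheses, after discarding finitely many terms we have $w_i \geq 1$ always, $w_i \geq 2$ infinitely often, and $g(T_0) \geq 1$. Then $g(T_i) \geq w_1 \cdots w_i \to \infty$ by \eqref{eq:schubert}.

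Now let $T \subseteq \inte T_i$ be any polyhedral solid torus neighbourhood of $K$. Its interior contains some $T_j$, and winding numbers multiply, so $T$ has nonzero winding number in $T_i$. By \eqref{eq:schubert}, $g(T) \geq g(T_i)$. Thus $g(K) \geq g(T_i)$ for every $i$.
\end{proof}

\section{Applications (2): uncountable families} \label{sec:app2}

The next theorem contains both uncountability statements of \cite{BS1}. A single Abelian group will show that the sets are not attractors and will also tell them apart.

\begin{theorem} \label{teo:many} Let $\Sigma$ be the circle or a solenoid. For each infinite set $P$ of primes there is a toroidal set $K_P$, homeomorphic to $\Sigma$, that is not an attractor of any homeomorphism of $\R^3$. The groups $\pi_1(\R^3 - K_P)$ are pairwise nonisomorphic, so no homeomorphism of $\R^3$ carries one $K_P$ onto another. If $\Sigma$ is the circle, each $K_P$ is locally polyhedral except at one point.
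\end{theorem}

For a compact set $X \subseteq \R^3$ with connected complement put
\[ A(X) = G'/G'', \qquad G = \pi_1(\Sp^3 - X,\infty) \cong \pi_1(\R^3 - X), \]
where primes denote commutator subgroups. We regard $A(X)$ just as an Abelian group, and its \emph{rank} is $\dim_\Q A(X) \otimes \Q$. If $X$ is a decreasing intersection of such sets $X_i$, then $A(X) = \varinjlim A(X_i)$, since loops and homotopies have compact images and $G \mapsto G'/G''$ commutes with direct limits.

For a polygonal knot or a polyhedral solid torus, $A$ is the Alexander module, that is, the first homology of the infinite cyclic cover of the exterior. It is presented over $\Z[t,t^{-1}]$ by $M - tM^{\top}$, where $M$ is a Seifert matrix \cite[Chapter 8]{BZ}. This matrix has nonzero determinant, so $A$ has finite rank.

\begin{lemma} \label{lem:rank} If an attractor $K$ of a homeomorphism $f$ of $\R^3$ has a neighbourhood basis of polyhedral solid tori, then $A(K)$ has finite rank.
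\end{lemma}
\begin{proof} Choose such a neighbourhood $T \subseteq U$ and $m \geq 1$ with $f^m(T) \subseteq T$. Then $K$ is the decreasing intersection of the sets $f^{mi}(T)$, whose complements are all homeomorphic. So $A(K)$ is a direct limit of copies of $A(T)$, and its rank is at most that of $A(T)$.
\end{proof}

\begin{example} \label{ex:twist} For a prime $p$ let $\kappa_p$ be the twist knot with Seifert matrix $M = \left(\begin{smallmatrix} 1 & 1 \\ 0 & p \end{smallmatrix}\right)$. One entry of $M - tM^{\top}$ is $1$, so
\[ A(\kappa_p) \cong \Z[t,t^{-1}]/\bigl(p(1-t)^2 + t\bigr). \]
In this ring $p$ divides the unit $t$, so $p$ is invertible and the relation reads $t^2 - (2 - 1/p)t + 1 = 0$. Therefore $A(\kappa_p) \cong \Z[1/p]^2$.
\end{example}

Let $T' \subseteq \inte T$ be polyhedral solid tori. Re-embed $T$ piecewise linearly as an unknotted solid torus, keeping its preferred longitude preferred. The knot that the core of $T'$ becomes is the \emph{pattern} of $(T,T')$. The following formula goes back to Seifert \cite{seifert}; see also Livingston and Melvin \cite{LM}.

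\begin{lemma} \label{lem:split} If $(T,T')$ has winding number $w \geq 1$ and pattern $k$, then $A(T') \cong A(T)^w \oplus A(k)$, and the natural map $A(T) \to A(T')$ is the inclusion of one of the summands.
\end{lemma}
\begin{proof} Write $E(T') = E(T) \cup Y$ with $Y = T - \inte T'$. In $H_1(E(T')) = \Z$ the meridian of $T$ represents $\pm w$ and its preferred longitude $\ell$ represents $0$. So the infinite cyclic cover of $E(T')$ consists of a cover $\tilde{Y}$ of $Y$ and $w$ disjoint copies of the infinite cyclic cover of $E(T)$, each glued to $\tilde{Y}$ along one open annulus. The first homology of that annulus is generated by a lift of $\ell$, which bounds a lifted Seifert surface in the corresponding copy. The Mayer--Vietoris sequence gives
\[ A(T') \cong A(T)^w \oplus B, \qquad B = H_1(\tilde{Y})/\langle \text{lifts of } \ell \rangle. \]
The natural map comes from the copy that contains the base point.

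The group $H_1(Y)$ is generated by $\ell$ and a meridian of $T'$, and $\tilde{Y}$ is defined by sending these to $0$ and $\pm 1$. Hence $B$ does not change when $T$ is re-embedded as above. After that re-embedding $A(T)$ is zero, and the formula reads $A(k) \cong B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:many}] Let $P = \{p_1,p_2,\ldots\}$. We choose nested polyhedral solid tori $T_i$ such that $T_0$ is unknotted, $w_i \geq 1$, the pattern of $(T_{i-1},T_i)$ is $\kappa_{p_i}$, and $K_P = \bigcap T_i$ is homeomorphic to $\Sigma$. For the circle, use Example \ref{ex:sum} with $k_i = \kappa_{p_i}$. For a solenoid, recall that every knot is a closed braid, and by stabilization a closed braid with any sufficiently large number of strands. Composing consecutive bonding maps does not change $\Sigma$, so we may assume that $\kappa_{p_i}$ is a closed braid with $n_i$ strands. Now use Example \ref{ex:sol}, placing this braid in $T_{i-1}$ by a framing whose longitude is preferred. (Any framing can be made so by twisting along its meridional disks.)

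We have $A(T_0) = 0$. By Lemma \ref{lem:split} and Example \ref{ex:twist}, $A(T_{i-1})$ is a direct summand of $A(T_i)$ with complement isomorphic to $A(T_{i-1})^{w_i - 1} \oplus \Z[1/p_i]^2$. Hence $A(K_P) = \varinjlim A(T_i)$ is a direct sum of groups $\Z[1/p]$ with $p \in P$, and every $p \in P$ occurs.

This group has infinite rank, so $K_P$ is not an attractor by Lemma \ref{lem:rank}. Moreover, a prime $q$ belongs to $P$ exactly when $A(K_P)$ has a nonzero element divisible by every power of $q$. Thus $\pi_1(\R^3 - K_P)$ determines $P$.
\end{proof}

\section{A comparison with the earlier proofs} \label{sec:comparison}

The proof of Theorem \ref{teo:main} in \cite{BS1} invokes the approximation theorem twice: once to obtain a polyhedral solid torus, and once to replace $f^n$ by a PL homeomorphism. The version in \cite[Section 2]{BS3} instead makes $f$ itself PL outside $K$, by a lemma of \cite{BS2} that again rests on approximation theorems. The idea of iterating one torus is taken from these papers.

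With the approximation theorem granted, those arguments take a paragraph, which is less space than Sections \ref{sec:tori} and \ref{sec:genus} occupy. The simplification is that this theorem no longer has to be proved. In Moise's book, (A), (L) and the interpolation result behind Lemma \ref{lem:torus} are only preliminaries to it, and several more sections are needed to build the approximating homeomorphism. Our proof stops at the preliminaries, and Section \ref{sec:genus} takes the place of all the rest.

\begin{remark} Some input of the kind of (L) is to be expected, because Theorem \ref{teo:main} itself implies a comparison between topological and PL knotting. Let $T$ be a polyhedral solid torus that a homeomorphism of $\R^3$ carries onto the standard one. Conjugating the usual solenoid map gives a homeomorphism $f$ of $\R^3$ for which $f(T) \subseteq \inte T$ has winding number $2$. Then $K = \bigcap f^n(T)$ is a toroidal attractor. A solid torus neighbourhood of $K$ inside $f^n(T)$ winds a nonzero multiple of $2^n$ times in $T$, so $g(K) \geq 2^n g(T)$ for all $n$ by \eqref{eq:schubert}. The theorem forces $g(T) = 0$; that is, the core of $T$ bounds a polyhedral disk.
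\end{remark}

For the uncountable families, \cite{BS1} combines Theorem \ref{teo:main} with two separate arguments. The knots are distinguished by locating the wild point with the Fox--Artin criterion and then using the uniqueness of prime decompositions. The solenoids are taken from Conner, Meilstrup and Repov\v{s} \cite[Theorem 5.4]{CMR}, whose proof uses hyperbolic structures, JSJ decompositions and Mostow--Prasad rigidity. The related results of Jiang, Wang, Zheng and Zhou \cite{JWZZ} on embeddings of solenoids, and of Hui \cite{hui} on the groups of their complements, also use JSJ decompositions. Section \ref{sec:app2} treats knots and solenoids together and needs none of these tools, nor (L) or \eqref{eq:schubert}. Lemma \ref{lem:rank} follows the same scheme as the finiteness of the invariant $r$ in \cite{arcs}. It needs no approximation because $A(K)$ depends only on the fundamental group of the complement.

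The group $A(K)$ does not supersede the genus. By Lemma \ref{lem:split} it vanishes for an infinite sum of nontrivial knots with trivial Alexander module, and such a set is still excluded by Corollary \ref{cor:examples}.

\end{document}
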